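\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide,enumerate}

\let\le\leqslant
\let\ge\geqslant
\let\phi\varphi
\newcommand{\BFp}{{\mathbb F}_p}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\CO}{{\cal O}}
\newcommand{\Falg}{F_\infty^{\rm alg}}
\newcommand{\hh}{\hat h}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Ex}[equation]{Example}
\newtheorem{Caut}[equation]{Caution}
\newenvironment{Proof}{\noindent{\bf Proof.}}{\hfill$\square$\par\medskip}

\begin{document}

\title{A Lehmer inequality for local heights\\ on the Carlitz module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

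\begin{abstract}\noindent
Let $\alpha$ be a non-torsion point of the Carlitz module over a finite extension $L$ of $F=\BFp(T)$. Its canonical height, multiplied by $[L/F]$, is a sum of non-negative local heights. Denis conjectured that this sum has a positive lower bound independent of $L$ and~$\alpha$.

We prove that the sum of the square roots of the local heights is at least $1/(2p^4)$. This gives the conjecture, with no logarithmic loss, for all points whose height is carried by a bounded number of places. The local degrees at these places may be arbitrary. The conjecture for general points remains open.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{Intro}

The Carlitz module is the closest relative that the multiplicative group has among Drinfeld modules, and most questions on heights of algebraic numbers have a counterpart for it. One of these is Lehmer's question whether the height of a non-torsion point of degree $D$ is at least a constant times $1/D$. In both situations the height is a sum of non-negative local terms, and the difficulty comes from the infinite places, where a local term can be very small without being zero. For algebraic numbers the question is open even when a single place carries the whole height, as happens for Salem numbers. In this paper we answer it for the Carlitz module whenever the number of places that carry the height is bounded.

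\medskip
So let $p$ be a prime, let $F:=\BFp(T)$, and let $\phi(X):=TX+X^p$ be the polynomial that defines the Carlitz module. For any element $\alpha$ of a finite extension $L$ of~$F$, the canonical height of Denis \cite{Denis} decomposes as
\begin{equation}\label{SumIntro}
[L/F]\cdot\hh(\alpha)\ =\ \sum_w \hh_w(\alpha),
\end{equation}
where $w$ runs through the places of~$L$. The conjecture of Denis states that for non-torsion $\alpha$ this sum is bounded below by a positive constant that depends only on~$p$. Our main result is that every non-torsion $\alpha$ satisfies
\begin{equation}\label{MainIntro}
\sum_w \sqrt{\hh_w(\alpha)}\ \ge\ \frac1{2p^4}
\end{equation}
(see Theorem~\ref{Main}). Thus if $\alpha$ has degree $D$ over~$F$, and at most $k$ places of $F(\alpha)$ have non-zero local height, then
\begin{equation}\label{CorIntro}
\hh(\alpha)\ \ge\ \frac1{4p^8\,k\,D}
\end{equation}
(see Corollary~\ref{Places}). For bounded $k$ this has the best possible order in~$D$ (see Example~\ref{Salem}). Note that $k$ counts places and not conjugates. In a function field an infinite place can have any local degree and can be wildly ramified, so one place may account for arbitrarily many conjugates of~$\alpha$. We also do not assume that $\alpha$ is separable over~$F$.

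This falls short of the full conjecture in two respects: we cannot remove the square roots from (\ref{MainIntro}), and we need the constant field of $F$ to be the prime field. Remark~\ref{Limits} says where each restriction enters.

\medskip
The proof begins with a change of coordinate. Let $\lambda$ be a non-zero root of~$\phi$, and put $x:=X/\lambda$ and $s:=1/T$. Then $\phi$ becomes $\psi(x):=T(x-x^p)$, and the points with bounded orbit at infinity are just the elements of $\CO:=\BFp[[s]]$. Let $P_j$ be the monic polynomial whose roots are the images under $\psi^j$ of the conjugates of~$\alpha/\lambda$. Since $\phi$ lifts the Frobenius at the place~$T$, the quotient $R:=P_2/P_1$ satisfies a congruence modulo~$\lambda^p$. It amounts to saying that the expansion of $R-1$ involves only monomials
\begin{equation}\label{ConeIntro}
s^mx^{-n}\qquad\hbox{with}\qquad n-(p-1)m\ \ge\ p
\end{equation}
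(see Proposition~\ref{Cong}). This is all the global information that we use. The rest is a local statement: if a function with this property is not a $p$-th power, it must have a definite amount of zeros and poles outside~$\CO$ (see Theorem~\ref{Local}).

\medskip
We have no control over the zeros and poles of $R$ inside~$\CO$. We therefore work with the logarithmic differential $\omega:=dR/R$, formed with respect to both $x$ and~$s$, which is integral on every disc $V\subset\CO$ no matter where they lie. From its valuation $\sigma(V)$ and the order $\nu(V)$ of its leading term at infinity we form the \emph{excess}
\begin{equation}\label{ExcessIntro}
t(V)\ :=\ \nu(V)-(p-1)(\sigma(V)+1).
\end{equation}
Condition (\ref{ConeIntro}) makes the excess of $\CO$ positive, whereas that of a very small disc is never positive. We follow the excess from each disc to its $p$ maximal subdiscs and measure what it costs to use it up.

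Suppose that no zero or pole of $R$ is left behind in this passage. If $p\nmid\sigma(V)$, the average excess of the subdiscs is then at least~$t(V)$. But if $p\,|\,\sigma(V)$, the average can drop by $p-1$, and there is no bound on the number of times that this occurs. We deal with this by means of two congruences modulo~$p$. The first shows that some subdisc still has positive excess, and the second that the drop cannot occur twice in a row without being compensated. A suitable function of the excess, which grows like a square root, turns these facts into a recursive inequality (see Proposition~\ref{Recursion}).

\medskip
Let us compare this with earlier work. For separable points on the Carlitz module Denis \cite{Denis} proved the analog $\hh(\alpha)\gg D^{-1}(\log\log D/\log D)^3$ of the theorem of Dobrowolski \cite{Dob}. Lower bounds in terms of $D$ for other Drinfeld modules are due to Demangos \cite{Dem} and to Bosser and Galateau \cite{BG}. The bound (\ref{CorIntro}) is stronger than that of Denis when $k$ is small compared with $(\log D/\log\log D)^3$, and weaker when $k$ is large. Points in abelian extensions were treated by David and Pacheco \cite{DP}, and later by Bauch\`ere \cite{Bau}. Lower bounds for a single local height were studied by Ghioca \cite{Ghi}. They cannot yield (\ref{CorIntro}), because a local height at infinity can be arbitrarily small even for integral points in a fixed field (see Caution~\ref{NoLocal}).

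Several ingredients of the proof have models elsewhere. The congruence between $P_2$ and $P_1$ corresponds to the congruence modulo $4$ in Dimitrov's proof \cite{Dim} of the Schinzel--Zassenhaus conjecture. Such congruences have been used for polynomials over number fields by Habegger and Schmidt \cite{HS} and by Mello \cite{Mello}. The idea of comparing a lower bound for the first non-zero coefficient of a power series with an analytic upper bound goes back to Smyth \cite{Smyth}. The description of the leading term of $\omega$ in Lemma~\ref{Leading} is a special case of the filtration of units modulo $p$-th powers, as in Bloch and Kato \cite{BK}. Balancing conditions similar to Proposition~\ref{Balance} are known for the different of a cover of Berkovich curves, by Cohen, Temkin and Trushin \cite{CTT}. We prove directly everything that we need from these sources.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
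\section{The setup}
\label{Setup}

We fix a prime $p$ and set $A:=\BFp[T]$ and $F:=\BFp(T)$ and $s:=1/T$. The completion of $F$ at infinity is $F_\infty:=\BFp(\!(s)\!)$, with the valuation ring $\CO:=\BFp[[s]]$. Let $v$ be the valuation on an algebraic closure $\Falg$ that is normalized by $v(s)=1$. Exponents on $\phi$ and $\psi$ always denote iterates.

The Carlitz module is given by $\phi(X):=TX+X^p$. A point is torsion if and only if its orbit under $\phi$ is finite. Consider a finite extension $L$ of $F$ and a place $w$ of~$L$, with degree $\deg(w)$ over $\BFp$ and normalized valuation $\ord_w$. The \emph{local height} of $\alpha\in L$ at $w$ is
\begin{equation}\label{LocDef}
\hh_w(\alpha)\ :=\ \deg(w)\cdot\lim_{n\to\infty}p^{-n}\max\bigl\{0,\,-\ord_w(\phi^n(\alpha))\bigr\},
\end{equation}
and the canonical height $\hh(\alpha)$ is given by (\ref{SumIntro}) and is independent of~$L$ (see \cite{Denis}, \cite{Poonen}). As $\phi$ is monic with coefficients in~$A$, for every finite place $w$ we have
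\begin{equation}\label{FinitePlace}
\hh_w(\alpha)\ =\ \deg(w)\cdot\max\{0,-\ord_w(\alpha)\}\ \in\ \BZ.
\end{equation}

Next fix an element $\lambda$ with $\lambda^{p-1}=-T$. Then $F(\lambda)/F$ is Galois of degree $p-1$, the conjugates of $\lambda$ are its multiples by~$\BFp^\times$, and the integral closure of $A$ in $F(\lambda)$ is $\BFp[\lambda]$. We set
\begin{equation}\label{PsiDef}
\psi(x)\ :=\ \lambda^{-1}\phi(\lambda x)\ =\ T(x-x^p),
\end{equation}
and define the \emph{Green function} on $\Falg$ by
\begin{equation}\label{GDef}
G(\eta)\ :=\ \lim_{n\to\infty}p^{-n}\max\bigl\{0,\,-v(\psi^n(\eta))\bigr\}.
\end{equation}
If $v(\eta)<0$, then $v(\psi(\eta))=p\,v(\eta)-1$. Thus the limit always exists, and we have
\begin{equation}\label{GOutside}
G(\eta)\ =\ -v(\eta)+\tfrac1{p-1}\qquad\hbox{whenever $v(\eta)<0$.}
\end{equation}
The function $G$ is invariant under conjugation over $F_\infty$ and under multiplication by~$\BFp^\times$, and it satisfies $G\circ\psi=p\,G$. It vanishes on~$\CO$, because $\psi(\CO)\subset\CO$.

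For every infinite place $w$ of $L$ we choose an $F_\infty$-embedding $\iota_w\colon L_w\hookrightarrow\Falg$. Then
\begin{equation}\label{InfPlace}
\hh_w(\alpha)\ =\ [L_w/F_\infty]\cdot G(\iota_w(\alpha)/\lambda).
\end{equation}
Accordingly, for any $\xi\in L$ we set
\begin{equation}\label{SigmaDef}
m_w(\xi)\ :=\ [L_w/F_\infty]\cdot G(\iota_w(\xi))
\qquad\hbox{and}\qquad
\Sigma_L(\xi)\ :=\ \sum_{w|\infty}\sqrt{m_w(\xi)}.
\end{equation}

\begin{Lem}\label{BaseChange}
For any extension $L'/L$ of finite degree $d$ and any $\xi\in L$ we have
$$\sqrt d\cdot\Sigma_L(\xi)\ \le\ \Sigma_{L'}(\xi)\ \le\ d\cdot\Sigma_L(\xi).$$
The same inequalities hold for the sums $\sum_w\hh_w(\alpha)^{1/2}$ with $\alpha\in L$.
\end{Lem}

\begin{Proof}
Let $d_1,\ldots,d_r$ be the relative local degrees of the places above~$w$. The local terms at these places are $d_1,\ldots,d_r$ times the local term at~$w$. Since $\sum d_i=d$, we have $\sqrt d\le\sum\sqrt{d_i}\le d$.
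\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discs and the Green function}
\label{Discs}

By a \emph{disc of level} $\ell\ge0$ we mean a subset $V=a+s^\ell\CO$ of~$\CO$. We write $\ell(V):=\ell$, take for $a$ the unique representative in $\BFp[s]$ of degree $<\ell$, and use the coordinate
$$x_V\ :=\ (x-a)/s^\ell.$$
The disc $V$ is the disjoint union of the $p$ \emph{subdiscs} $V_c:=a+cs^\ell+s^{\ell+1}\CO$ for $c\in\BFp$, whose coordinates satisfy
\begin{equation}\label{Coord}
x_V\ =\ c+s\,x_{V_c}.
\end{equation}

\begin{Def}\label{Attached}
An element $\eta\in\Falg$ \emph{lies over} $V$ if $v(x_V(\eta))\ge0$. It is \emph{attached to} $V$ if it lies over $V$ but over none of the subdiscs~$V_c$.
\end{Def}

An element lies over at most one disc of each level, and so it is attached to at most one disc. Both notions are invariant under conjugation over~$F_\infty$.

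\begin{Lem}\label{GLower}
If $\eta$ is attached to a disc of level~$\ell$, then $p^{-\ell}\le p(p-1)\,G(\eta)$.
\end{Lem}

\begin{Proof}
We claim that every $\eta$ with $v(\psi^n(\eta))\ge0$ lies over a disc of level~$n$. For $n=0$ this is clear. For $n\ge1$ we may assume by induction that $v(\psi(\eta)-b)\ge n-1$ for some $b\in\CO$. By Hensel's lemma the polynomial $x^p-x+sb$ has $p$ roots $a_c\in\CO$ with distinct residue classes. The product
$$\prod_c(\eta-a_c)\ =\ -s\,(\psi(\eta)-b)$$
has valuation $\ge n$. So one factor has positive valuation, and the others are then units. That factor thus has valuation $\ge n$, proving the claim.

For $\eta$ as in the lemma the claim shows that $v(\psi^{\ell+1}(\eta))<0$. By (\ref{GOutside}) we therefore have $p^{\ell+1}G(\eta)\ge\frac1{p-1}$, as desired.
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The logarithmic differential on one disc}
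\label{OneDisc}

From here until Proposition~\ref{TreeSum} we fix a function $R\in F_\infty(x)$ that is not a $p$-th power in this field. We also fix a monic squarefree polynomial $\Pi\in F_\infty[x]$ such that $R$ is a constant times a product of integer powers of the irreducible factors of~$\Pi$. Roots of $\Pi$ are taken in $\Falg$ and counted with multiplicity.

The elements $s$ and $x$ form a $p$-basis of $F_\infty(x)$. The absolute differentials of this field therefore form a vector space with the basis $ds$, $dx$, and the element $\omega:=dR/R$ is non-zero. For any disc $V$ we write
\begin{equation}\label{OmegaV}
\omega\ =\ g_V\,\frac{ds}s+f_V\,dx_V.
\end{equation}
By the choice of $\Pi$, both $\Pi g_V$ and $\Pi f_V$ lie in $F_\infty[x_V]$.

Let $v_V$ be the Gauss valuation of $F_\infty(x)$ with respect to~$x_V$. It has the uniformizer $s$ and the residue field $\BFp(z)$, where $z$ is the residue class of~$x_V$. If $v_V(u)\ge0$, then the coefficients of $du$ in the basis $ds/s$, $dx_V$ again have valuation $\ge0$, and their residue classes are $0$ and $d\bar u/dz$. We set
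\begin{equation}\label{SigmaV}
\sigma(V)\ :=\ \min\{v_V(g_V),\,v_V(f_V)\}
\end{equation}
and let $\bar g,\bar f\in\BFp(z)$ denote the residue classes of $s^{-\sigma(V)}g_V$ and $s^{-\sigma(V)}f_V$. They are not both zero.

\begin{Lem}\label{Leading}
We always have $\sigma(V)\ge0$. Moreover:
\begin{enumerate}[(a)]
\item If $\sigma(V)=0$, then $\bar g\in\BFp$, and $\bar f\,dz$ has at most simple poles on~$\BP^1$.
\item If $\sigma(V)>0$, then $\bar g=\sigma(V)\cdot\bar r$ and $\bar f\,dz=d\bar r$ for some $\bar r\in\BFp(z)^\times$.
\end{enumerate}
\end{Lem}

\begin{Proof}
Write $R=s^nu$ with $v_V(u)=0$. Then $\omega=n\,ds/s+du/u$, so $g_V$ and $f_V$ have valuation $\ge0$ and the residue classes $n$ and $\bar u^{-1}d\bar u/dz$. This proves the first assertion and~(a).

If $\sigma(V)>0$, it also shows that $p\,|\,n$ and that $\bar u$ is a $p$-th power. Dividing $R$ by a $p$-th power does not change~$\omega$, so we may assume that $R=1+s^mr$ with $m\ge1$ and $v_V(r)=0$. Then
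$$\omega\ =\ R^{-1}s^m\Bigl(mr\,\frac{ds}s+dr\Bigr),$$
and in particular $m\le\sigma(V)$. If $p\nmid m$ or $d\bar r\ne0$, we deduce that $m=\sigma(V)$ and that (b) holds. Otherwise $\bar r$ is the residue class of $u_1^p$ for some~$u_1$, and dividing $R$ by $(1+s^{m/p}u_1)^p$ increases~$m$. Since $m\le\sigma(V)$, this can happen only finitely often.
\end{Proof}

For any point $c\in\BFp\cup\{\infty\}$ consider the integer
$$o_c\ :=\ \min\bigl\{\ord_c(\bar g),\ \ord_c(\bar f\,dz)+1\bigr\},$$
where $\ord_c(0):=\infty$. We set
\begin{equation}\label{NuDef}
\nu(V):=o_\infty\qquad\hbox{and}\qquad\nu_c(V):=-o_c\quad\hbox{for $c\in\BFp$.}
\end{equation}

Let $N(V)$ be the number of roots of $\Pi$ that are attached to~$V$. These are of two kinds. Let $n(V)$ be the number of roots $\eta$ over $V$ for which the residue class of $x_V(\eta)$ does not lie in~$\BFp$. For $c\in\BFp$ let $n_c(V)$ be the number of roots $\eta$ with $0<v(x_V(\eta)-c)<1$. Then
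\begin{equation}\label{NSum}
N(V)\ =\ n(V)+\sum_{c\in\BFp}n_c(V).
\end{equation}

\begin{Prop}\label{Balance}
\begin{enumerate}[(a)]
\item If $p\nmid\sigma(V)$, then $\nu(V)\le\sum_c\nu_c(V)+n(V)$.
\item If $p\,|\,\sigma(V)$, then $\nu(V)\le\sum_c\nu_c(V)+n(V)+p-1$.
\item If $\sigma(V)=0$, then $\nu_c(V)\le0$ for all $c\in\BFp$.
\item If $p\,|\,\sigma(V)>0$, then $p\nmid\nu_c(V)$ for all $c\in\BFp$.
\item The number of roots of $\Pi$ that lie over $V$ is at least~$\nu(V)$.
\end{enumerate}
\end{Prop}

\begin{Proof}
Let $\bar\Pi\in\BFp[z]$ be the residue class of $s^{-v_V(\Pi)}\Pi$. Its roots are the residue classes of $x_V(\eta)$ for the roots $\eta$ of $\Pi$ that lie over~$V$. The functions $\bar\Pi\bar g$ and $\bar\Pi\bar f$ are polynomials, not both zero. This implies (e). It also implies that each of $\bar g$ and $\bar f\,dz$ has at most $n(V)$ geometric poles outside $\BFp\cup\{\infty\}$, counted with multiplicity.

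If $p\nmid\sigma(V)$, Lemma~\ref{Leading} (b) shows that $\bar g\ne0$ and that $o_c=\ord_c(\bar g)$ for all~$c$. As the divisor of $\bar g$ has degree~$0$, we obtain (a).

Now suppose that $p\,|\,\sigma(V)$. If $\bar g\ne0$, Lemma~\ref{Leading} shows that $\sigma(V)=0$ and that all $o_c$ vanish, and there is nothing left to prove. So assume that $\bar g=0$. Then $o_c=\ord_c(\bar f\,dz)+1$. As the divisor of $\bar f\,dz$ has degree~$-2$, we find that
$$(\nu(V)-1)+\sum_{c\in\BFp}(-\nu_c(V)-1)-n(V)\ \le\ -2,$$
which is (b). Part (c) follows from Lemma~\ref{Leading} (a). Finally, the order of a non-zero exact differential at a point is never congruent to $-1$ modulo~$p$, so (d) follows from Lemma~\ref{Leading}~(b).
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Passage to the subdiscs}
\label{Sub}

\begin{Def}\label{ExcessDef}
The \emph{excess} of a disc $V$ is the integer
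$$t(V)\ :=\ \nu(V)-(p-1)(\sigma(V)+1).$$
For every $c\in\BFp$ we also set $\,t_c(V):=p\,\nu_c(V)-(p-1)(\sigma(V)+1)$.
\end{Def}

Parts (a) and (b) of Proposition~\ref{Balance} can now be written as
\begin{equation}\label{TSum}
\sum_{c\in\BFp}t_c(V)\ \ge\
\biggl\{\begin{array}{ll}
p\,\bigl(t(V)-n(V)\bigr) & \hbox{if $p\nmid\sigma(V)$,}\\[3pt]
p\,\bigl(t(V)-n(V)-p+1\bigr) & \hbox{if $p\,|\,\sigma(V)$.}
\end{array}
\end{equation}
The next result compares $t_c(V)$ with the excess of~$V_c$.

\begin{Prop}\label{Edge}
Consider any disc $V$ and any $c\in\BFp$.
\begin{enumerate}[(a)]
\item We have $t(V_c)\ge t_c(V)-p\,n_c(V)$.
\item If $n_c(V)=0$, then either $t(V_c)\ge t_c(V)+p+1$, or we have both $t(V_c)=t_c(V)$ and $\sigma(V_c)=\sigma(V)-\nu_c(V)$.
\end{enumerate}
\end{Prop}

\begin{Proof}
Put $y:=x_V-c=s\,x_{V_c}$, and abbreviate $g:=g_V$ and $h:=yf_V$. Then
\begin{equation}\label{TwoFrames}
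\omega\ =\ g\,\frac{ds}s+h\,\frac{dy}y\ =\ (g+h)\,\frac{ds}s+h\,\frac{dx_{V_c}}{x_{V_c}}.
\end{equation}
Every element of $F_\infty[y]$ is a series in the monomials $s^my^i$ with coefficients in~$\BFp$, where $i$ is bounded and $m$ is bounded below. Let $M\subset\BZ^2$ be the set of pairs $(m,i)$ that occur in $\Pi g$ or in~$\Pi h$. This is also the set of pairs that occur in $\Pi(g+h)$ or in~$\Pi h$. Let $(m_0,i_0)$ be the element of $M$ for which $(m,i)$ is lexicographically minimal, and $(m_1,i_1)$ the element for which $(m+i,-i)$ is lexicographically minimal. Then the integers
$$a:=m_1-m_0\qquad\hbox{and}\qquad b:=(m_0+i_0)-(m_1+i_1)$$
are non-negative, and $i_0-i_1=a+b$. If $a=0$ or $b=0$, the first or second minimality property, respectively, implies that $i_0\le i_1$. Thus $a$ and $b$ are either both zero or both positive.

Define $m_0',i_0',m_1',i_1',a',b'$ in the same way from the pairs that occur in~$\Pi$. Then $i_0'$ is the number of roots of $\Pi$ with $v(y)>0$, and $i_1'$ is the number of roots with $v(y)\ge1$. Hence $a'+b'=n_c(V)$.

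Since $s^my^i=s^{m+i}x_{V_c}^i$, the two expressions in (\ref{TwoFrames}) show that
$$\begin{array}{rcl}
\bigl(\sigma(V),\,-\nu_c(V)\bigr) &=& (m_0,i_0)-(m_0',i_0'),\\[3pt]
\bigl(\sigma(V_c),\ \nu(V_c)\bigr) &=& (m_1+i_1,-i_1)-(m_1'+i_1',-i_1').
\end{array}$$
It follows that
$$\sigma(V_c)\ =\ \sigma(V)-\nu_c(V)-b+b'
\qquad\hbox{and}\qquad
\nu(V_c)\ =\ \nu_c(V)+(a+b)-(a'+b'),$$
and therefore
$$t(V_c)\ =\ t_c(V)+(a+pb)-(a'+pb').$$
Here $a'+pb'\le p\,n_c(V)$, which proves (a). If $n_c(V)=0$, then $a'=b'=0$, and the two cases in (b) are $a,b\ge1$ and $a=b=0$.
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The local inequality}
\label{LocalSec}

For any integer $t$ we set
\begin{equation}\label{SDef}
S(t)\ :=\ \biggl\{\begin{array}{cl}
\min\bigl\{t,\ \sqrt{(p+1)t-p}\,\bigr\} & \hbox{if $t\ge1$,}\\[3pt]
0 & \hbox{if $t\le0$.}
\end{array}
\end{equation}

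\begin{Lem}\label{SLem}
\begin{enumerate}[(a)]
\item If $t\le t_1+\ldots+t_r$, then $S(t)\le S(t_1)+\ldots+S(t_r)$.
\item For all $t$ we have $S(pt)\ge\sqrt p\;S(t)$.
\item For all $t$ we have $S\bigl(p^2(t-1)+p\bigr)\ge p\,S(t)$.
\end{enumerate}
\end{Lem}

\begin{Proof}
Abbreviate $u(t):=(p+1)t-p$. Since $t^2-u(t)=(t-1)(t-p)$, we have $S(t)=t$ for $1\le t\le p$, and $S(t)=\sqrt{u(t)}$ for $t\ge p$. The function $u(t)/t^2$ decreases for $t\ge2$. Thus $S(t)$ is non-decreasing, and $S(t)/t$ is non-increasing for $t\ge1$. Together this implies~(a).

In (b) and (c) we may assume that $t\ge1$. Then (b) follows from $u(pt)\ge p\,u(t)$. For (c) observe that $t':=p^2(t-1)+p$ satisfies $t'\ge pt$ and $u(t')=p^2u(t)$.
\end{Proof}

We define the \emph{weight} of a disc $V$ as
\begin{equation}\label{ThetaDef}
\Theta(V)\ :=\ \biggl\{\begin{array}{cl}
p^{-1/2}\,S(p\,t(V)) & \hbox{if $p\nmid\sigma(V)$,}\\[3pt]
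S(t(V)) & \hbox{if $p\,|\,\sigma(V)$.}
\end{array}
\end{equation}
In both cases Lemma~\ref{SLem} (b) shows that
\begin{equation}\label{ThetaBounds}
S(t(V))\ \le\ \Theta(V)\ \le\ p^{-1/2}\,S(p\,t(V)).
\end{equation}

\begin{Prop}\label{Recursion}
For every disc $V$ we have
$$\sqrt p\;\Theta(V)\ \le\ \sum_{c\in\BFp}\Theta(V_c)\ +\ p\,\sqrt{(p+1)N(V)}.$$
\end{Prop}

\begin{Proof}
Abbreviate $t:=t(V)$ and $N:=N(V)$. Suppose first that $N\ge1$. By (\ref{NSum}) and (\ref{TSum}) and Proposition~\ref{Edge} (a) we then have
$$pt\ \le\ \sum_ct(V_c)+p\,(N+p-1)\ \le\ \sum_ct(V_c)+p^2N.$$
Using (\ref{ThetaBounds}) and Lemma~\ref{SLem} (a) we deduce that
$$\sqrt p\;\Theta(V)\ \le\ S(pt)\ \le\ \sum_c\Theta(V_c)+S(p^2N).$$
Since $S(p^2N)\le p\sqrt{(p+1)N}$, we are done in this case.

For the rest of the proof we assume that $N=0$. If $p\nmid\sigma(V)$, the same references give $pt\le\sum_ct(V_c)$, and we conclude in the same way. If $\sigma(V)=0$, parts (b) and (c) of Proposition~\ref{Balance} show that $\nu(V)\le p-1$. Then $t\le0$ and hence $\Theta(V)=0$.

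There remains the case $p\,|\,\sigma(V)>0$. Here Definition~\ref{ExcessDef} shows that $t_c(V)\equiv1$ modulo~$p$, so we can write $t_c(V)=p(r_c-1)+1$ with $r_c\in\BZ$. The inequality (\ref{TSum}) then says that $\sum_cr_c\ge t$. By Lemma~\ref{SLem} (a) it therefore suffices to show that
\begin{equation}\label{Child}
\Theta(V_c)\ \ge\ \sqrt p\;S(r_c)
\end{equation}
for every~$c$. In the first case of Proposition~\ref{Edge} (b) we have $t(V_c)\ge pr_c$, so (\ref{Child}) follows from (\ref{ThetaBounds}) and Lemma~\ref{SLem} (b). In the second case $\sigma(V_c)=\sigma(V)-\nu_c(V)$ is prime to~$p$ by Proposition~\ref{Balance} (d). Thus
$$\Theta(V_c)\ =\ p^{-1/2}\,S\bigl(p^2(r_c-1)+p\bigr),$$
and (\ref{Child}) follows from Lemma~\ref{SLem} (c).
\end{Proof}

\begin{Prop}\label{TreeSum}
If $t(\CO)\ge1$, then
$$\sum_V\sqrt{p^{-\ell(V)}N(V)}\ \ge\ \frac1{\sqrt{p(p+1)}},$$
where $V$ runs through all discs.
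\end{Prop}

\begin{Proof}
By (\ref{ThetaBounds}) we have $\Theta(\CO)\ge S(1)=1$. By induction, Proposition~\ref{Recursion} implies that for every $\ell\ge0$ we have
$$\Theta(\CO)\ \le\ p^{-\ell/2}\!\!\sum_{\ell(V)=\ell}\!\!\Theta(V)\ +\ \sqrt{p(p+1)}\sum_{\ell(V)<\ell}\sqrt{p^{-\ell(V)}N(V)}.$$
The roots of $\Pi$ in $\CO$ are simple, and every other root has positive distance from the compact set~$\CO$. So for $\ell\gg0$ at most one root lies over any disc $V$ of level~$\ell$. Proposition~\ref{Balance} (e) then shows that $\nu(V)\le1$. Since $\sigma(V)\ge0$, it follows that $t(V)\le0$ and $\Theta(V)=0$. Thus the first sum vanishes for $\ell\gg0$, and the proposition follows.
\end{Proof}

For an irreducible polynomial $\pi\in F_\infty[x]$ we let $G(\pi)$ denote the common value of $G$ at its roots.

\begin{Thm}\label{Local}
Let $P_1,P_2\in F_\infty[x]$ be monic of the same degree, such that $R:=P_2/P_1$ is not a $p$-th power in $F_\infty(x)$. Assume that the expansion of $R-1$ in $F_\infty[[x^{-1}]]$ involves only monomials $s^mx^{-n}$ with $n-(p-1)m\ge p$. Then
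$$\sum_\pi\sqrt{\deg(\pi)\,G(\pi)}\ \ge\ p^{-2},$$
where $\pi$ runs through the distinct monic irreducible factors of $P_1P_2$.
\end{Thm}

\begin{Proof}
If some root of $P_1P_2$ has negative valuation, then by (\ref{GOutside}) one term of the sum is already $\ge(p-1)^{-1/2}$. So we may assume that $P_1,P_2\in\CO[x]$. We apply the above results with $\Pi:=\prod\pi$.

Let $d$ be the degree of $P_1$ and~$P_2$. Then the elements $x^{-d}P_j\in1+x^{-1}\CO[x^{-1}]$ are units both in $\CO[[x^{-1}]]$ and for the Gauss valuation~$v_\CO$. Write $\omega=g\,ds/s+h\,dx/x$, so that
$$g\ =\ R^{-1}\cdot s\,\frac{\partial R}{\partial s}\qquad\hbox{and}\qquad h\ =\ R^{-1}\cdot x\,\frac{\partial R}{\partial x}.$$
These are quotients of elements of $\CO[x^{-1}]$ by the unit $x^{-2d}P_1P_2$. Their valuations and leading terms can therefore be read off from their expansions in $\CO[[x^{-1}]]$. It follows that $(\sigma(\CO),\nu(\CO))$ is the lexicographically smallest pair $(m,n)$ for which $s^mx^{-n}$ occurs in $g$ or in~$h$.

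The set of pairs with $n-(p-1)m\ge p$ is closed under addition. By the assumption on $R$ it thus contains every pair that occurs in $g$ or in~$h$. Hence $\nu(\CO)-(p-1)\sigma(\CO)\ge p$, which means that $t(\CO)\ge1$.

Finally, $N(V)$ is the sum of the degrees of those $\pi$ whose roots are attached to~$V$. Combining Proposition~\ref{TreeSum} with Lemma~\ref{GLower} and the subadditivity of the square root, we obtain
$$\frac1{\sqrt{p(p+1)}}\ \le\ \sqrt{p(p-1)}\;\sum_\pi\sqrt{\deg(\pi)\,G(\pi)}.$$
Since $p^2(p^2-1)\le p^4$, the theorem follows.
\end{Proof}

\begin{Ex}\label{Threshold}
\rm The bound $p$ in the assumption of Theorem~\ref{Local} cannot be replaced by $p-1$. Indeed, all zeros and poles of $R=1-x^{1-p}$ lie in~$\CO$.
\end{Ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The global inequality}
\label{Global}

Consider an element $\xi$ that is algebraic over~$F$, such that $\lambda\xi$ is integral over~$A$. Write its minimal polynomial over $F$ as $\prod_{i=1}^d(x-\xi_i)$. For every $j\ge0$ the polynomial
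\begin{equation}\label{PjDef}
P_j(x)\ :=\ \prod_{i=1}^d\bigl(x-\psi^j(\xi_i)\bigr)\ \in\ F[x]
\end{equation}
is the characteristic polynomial of $\psi^j(\xi)$ in the extension $F(\xi)/F$. It is therefore a power of the minimal polynomial of $\psi^j(\xi)$.

\begin{Prop}\label{Cong}
The expansion of $P_2/P_1-1$ involves only monomials $s^mx^{-n}$ with $n-(p-1)m\ge p$.
\end{Prop}

\begin{Proof}
Each $\lambda\xi_i$ is a conjugate of $\lambda\xi$ up to a factor in~$\BFp^\times$, and hence integral over~$A$. The polynomials
$$Q_j(X)\ :=\ \lambda^dP_j(X/\lambda)\ =\ \prod_{i=1}^d\bigl(X-\phi^j(\lambda\xi_i)\bigr)$$
therefore have coefficients in $B:=\BFp[\lambda]$. Let $e_j\in B^d$ be the tuple of elementary symmetric functions of the roots of~$Q_j$. Since $\phi(X)\equiv X^p$ modulo~$T$, the theorem on symmetric polynomials yields a tuple $H$ of polynomials over~$A$, independent of~$j$, such that
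$$e_{j+1}\ =\ e_j^{\,p}+T\cdot H(e_j),$$
where the $p$-th power is taken in each entry. As $B/\lambda B=\BFp$, we first deduce that $e_1\equiv e_0$ modulo~$\lambda$. As $T=-\lambda^{p-1}$, it then follows that
$$e_2-e_1\ =\ (e_1-e_0)^p+T\cdot\bigl(H(e_1)-H(e_0)\bigr)\ \equiv\ 0\ \bmod\lambda^p.$$
Thus $Q_2/Q_1=1+\sum_{n\ge1}b_nX^{-n}$ with all $b_n\in\lambda^pB$.

The coefficient of $x^{-n}$ in $P_2/P_1$ is $b_n\lambda^{-n}$. This is a Laurent polynomial in $\lambda$ with exponents $\ge p-n$. As it lies in~$F$, it involves only the powers $\lambda^{-(p-1)m}=\pm s^m$. For these we therefore have $-(p-1)m\ge p-n$, as desired.
\end{Proof}

\begin{Prop}\label{XiBound}
If $\lambda\xi$ is integral over $A$ and not torsion, then $\Sigma_{F(\xi)}(\xi)\ge1/(2p^3)$.
\end{Prop}

\begin{Proof}
We use induction on the degree of $E:=F(\xi)$ over~$F$. Set $E':=F(\psi(\xi))$. The equation $\xi^p-\xi=-s\,\psi(\xi)$ shows that $[E/E']$ is $1$ or~$p$. In the second case Lemma~\ref{BaseChange} and the formula $G\circ\psi=p\,G$ imply that
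$$\Sigma_E(\xi)\ =\ p^{-1/2}\,\Sigma_E(\psi(\xi))\ \ge\ \Sigma_{E'}(\psi(\xi)).$$
As $\lambda\psi(\xi)=\phi(\lambda\xi)$ is again integral and not torsion, we are then done by induction.

So assume that $E=E'$. Then $P_1$ is irreducible over~$F$. If it divided~$P_2$, the element $\psi^2(\xi)$ would be conjugate to $\psi(\xi)$. The same would follow for all higher iterates, and $\lambda\xi$ would be torsion. Thus $P_1$ and $P_2$ are coprime. Moreover $F_\infty/F$ is separable, so $P_1$ remains squarefree over~$F_\infty$. Therefore $P_2/P_1$ is not a $p$-th power in $F_\infty(x)$, and by Proposition~\ref{Cong} we can apply Theorem~\ref{Local}.

Every monic irreducible factor $\pi$ of $P_1P_2$ over $F_\infty$ is the minimal polynomial of $\psi^j(\iota_w(\xi))$ for some $j\in\{1,2\}$ and some infinite place $w$ of~$E$. We then have $\deg(\pi)\le[E_w/F_\infty]$ and hence $\deg(\pi)\,G(\pi)\le p^j\,m_w(\xi)$. Theorem~\ref{Local} thus shows that
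$$p^{-2}\ \le\ (\sqrt p+p)\cdot\Sigma_E(\xi)\ \le\ 2p\cdot\Sigma_E(\xi),$$
as desired.
\end{Proof}

\begin{Thm}\label{Main}
For every finite extension $L$ of $F$ and every non-torsion point $\alpha\in L$ we have
$$\sum_w\sqrt{\hh_w(\alpha)}\ \ge\ \frac1{2p^4},$$
where $w$ runs through all places of~$L$.
\end{Thm}

\begin{Proof}
If $\alpha$ is not integral over~$A$, then by (\ref{FinitePlace}) some term of the sum is $\ge1$. Otherwise set $L':=L(\lambda)$ and $\xi:=\alpha/\lambda$. By (\ref{FinitePlace}) and (\ref{InfPlace}) the corresponding sum over the places of $L'$ is $\Sigma_{L'}(\xi)$. Since $[L'/L]\le p-1$, applying Lemma~\ref{BaseChange} to $L'/L$ and to $L'/F(\xi)$ yields
$$(p-1)\sum_w\sqrt{\hh_w(\alpha)}\ \ge\ \Sigma_{L'}(\xi)\ \ge\ \Sigma_{F(\xi)}(\xi).$$
The theorem now follows from Proposition~\ref{XiBound}.
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
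\section{Consequences for the canonical height}
\label{Cons}

In the following two results $\alpha$ is a non-torsion point of degree $D$ over~$F$, and $k$ is a positive integer.

\begin{Cor}\label{Places}
If $\hh_w(\alpha)$ is non-zero for at most $k$ places $w$ of $F(\alpha)$, then
$$\hh(\alpha)\ \ge\ \frac1{4p^8\,k\,D}.$$
\end{Cor}

\begin{Proof}
By the Cauchy--Schwarz inequality, the square of the sum in Theorem~\ref{Main} is at most $k\sum_w\hh_w(\alpha)=kD\,\hh(\alpha)$.
\end{Proof}

The next condition depends only on a field. For $p=2$ we have $\lambda=T$, and this field is $F(\alpha)$ itself.

\begin{Cor}\label{Split}
If at most $k$ infinite places of $F(\alpha/\lambda)$ have local degree $>1$ over~$F_\infty$, then
$$\hh(\alpha)\ \ge\ \frac1{4p^7\,k\,D}.$$
\end{Cor}

\begin{Proof}
By (\ref{FinitePlace}) we may assume that $\alpha$ is integral over~$A$. Set $\xi:=\alpha/\lambda$ and $E:=F(\xi)$. Then $[E/F]\le(p-1)D$, and computing the height in $E(\lambda)$ shows that
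$$[E/F]\cdot\hh(\alpha)\ =\ \sum_{w|\infty}m_w(\xi).$$
At a place of local degree $1$ the number $m_w(\xi)$ is zero or $\ge1$, by (\ref{GOutside}). We may therefore assume that at most $k$ terms are non-zero. By Proposition~\ref{XiBound} and the Cauchy--Schwarz inequality their sum is then at least $1/(4p^6k)$.
\end{Proof}

The exponent of $D$ in these corollaries cannot be improved, as the following analog of a sequence of Salem numbers shows.

\begin{Ex}\label{Salem}
\rm Choose a monic irreducible quadratic polynomial $u\in\BFp[x]$. For any $n\ge1$ consider the polynomial $u(x)\,\psi^n(x)-1$ of degree $p^n+2$. If $\xi$ is one of its roots, then $\lambda\xi$ satisfies the monic equation $\lambda^2u(X/\lambda)\,\phi^n(X)=\lambda^3$ over $\BFp[\lambda]$ and is therefore integral.

On every disc $V$ of level $n$ the map $\psi^n$ is a bijection onto~$\CO$ that lowers the valuation of differences by~$n$. Since $u$ takes only unit values on~$\CO$, the map $x\mapsto(\psi^n|V)^{-1}(1/u(x))$ is a contraction of~$V$. Its fixed points for all $V$ account for $p^n$ roots. On the other hand, after division by its leading coefficient our polynomial reduces to $u(z)(z^p-z)^{p^{n-1}}$ modulo~$s$. The remaining two roots are therefore conjugate over $F_\infty$ and reduce to the roots of~$u$. Let $\xi_n$ be one of them. Then $v(\psi(\xi_n))=-1$ and hence $G(\xi_n)=\frac1{p-1}$.

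Thus $F(\xi_n)$ has exactly one infinite place of local degree $>1$, and $\alpha_n:=\lambda\xi_n$ satisfies
$$[F(\xi_n)/F]\cdot\hh(\alpha_n)\ =\ \tfrac2{p-1}.$$
So the height of $\alpha_n$ is carried by at most $p-1$ places, and $0<\hh(\alpha_n)\le2/[F(\alpha_n)/F]$. The points $\alpha_n$ are pairwise distinct, because a common root for two values of $n$ would be torsion. As there are only finitely many points of bounded degree and bounded height, their degrees tend to infinity.
\end{Ex}

\begin{Caut}\label{NoLocal}
\rm An individual non-zero local height can be arbitrarily small. Take a field $L$ with at least two infinite places, one of which has the completion ${\mathbb F}_{p^2}(\!(s)\!)$. By strong approximation the integral closure of $A$ in $L$ is dense in this completion. So for any $n\ge0$ and $\zeta\in{\mathbb F}_{p^2}\smallsetminus\BFp$ it contains an element $\xi\equiv\zeta s^n$ modulo~$s^{n+1}$. Then $\psi^n(\xi)\equiv\zeta$ modulo~$s$, and hence $G(\xi)=p^{-n}/(p-1)$.
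\end{Caut}

\begin{Rem}\label{Limits}
\rm Both limitations of Theorem~\ref{Main} come from the term $p-1$ in Proposition~\ref{Balance}~(b). The conjecture of Denis would follow if the total positive excess were multiplied by $p$ at each level, up to the contribution of the attached roots. When the excess is small, our estimates guarantee this factor only at every second level, and this leads to the exponent~$\frac12$.

Over a constant field with $q>p$ elements the term $p-1$ becomes $q-1$, while the congruence for $t_c(V)$ in the proof of Proposition~\ref{Recursion} still holds only modulo~$p$. It then no longer ensures that some subdisc has positive excess.
\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
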